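\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Transmutations for Darboux transformed operators:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every continuous complex-valued function $f$ without zeros on $[-a,a]$ defines a Schr\"odinger operator $A_1=\frac1f\partial_xf^2\partial_x\frac1f$ and its Darboux transformation $A_2=f\partial_x\frac1{f^2}\partial_xf$. We prove that $A_1$ can be transmuted into $\partial_x^2$ on $C[-a,a]$ if and only if $A_2$ can, and that this happens exactly when $f$ has bounded variation. A single injective bounded intertwining operator, of any form, already forces this condition.

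In this whole range the transmutation kernels are measures, and we express the kernel for $A_2$ through the kernel for $A_1$ by a closed formula which contains no derivatives of the latter. The kernels are functions precisely when $f$ is absolutely continuous. Analogous criteria are obtained for positive discontinuous $f$ and for the Dirac system with a scalar potential.
\end{abstract}

\section{Introduction}

A transmutation operator reduces the equation $y''-q(x)y=\lambda^2y$ to one with constant coefficients for all $\lambda$ at once, and much of spectral theory rests on its existence \cite{Levitan,Marchenko}. If $f$ is a solution for $\lambda=0$ without zeros, $f(0)=1$, then the Schr\"odinger operator and its Darboux transformation are
\begin{equation}\label{A}
A_1=\frac1f\partial_xf^2\partial_x\frac1f,\qquad A_2=f\partial_x\frac1{f^2}\partial_xf .
\end{equation}
For continuous $q$, that is for $f\in C^2[-a,a]$, they have Volterra transmutations $\mathbf T_1$, $\mathbf T_2$ which send the powers $x^k$ to certain recursive integrals of $f$ \cite{CKT}. Kravchenko and Torba \cite{KT} proved that the two kernels are related by
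\begin{equation}\label{KT}
\mathbf K_2(x,t)=-\frac1{f(x)}\bigg(\int_{-t}^x\partial_t\mathbf K_1(s,t)f(s)\,ds+\frac{f'(0)}2f(-t)\bigg),
\end{equation}
and obtained commutation relations for $\mathbf T_1$, $\mathbf T_2$ and a transmutation for a Dirac system. In \cite{KT2} they derived from a hyperbolic Vekua equation further relations, which use the kernels only for $|t|\le|x|$.

The operators \eqref{A} make sense for every continuous $f$ without zeros, and the smoothness assumptions have been lowered repeatedly. Campos \cite{Campos} treated $q\in L^1$. Transformation operators for $q\in W^{-1,2}$ were studied in \cite{HM}, and Vicente-Ben\'itez \cite{VB1,VB2} extended the theory of the pair $\mathbf T_1$, $\mathbf T_2$ to complex $f\in W^{1,2}$. Integrable $f'$ is considered in \cite{DC} under a smallness condition; for Dirac operators with summable potentials see \cite{AHM,MP}. For real coefficients of bounded variation, Zeng \cite{Zeng} represents solutions as Fourier transforms of measures, and a bounded continuation operator for impedances of bounded variation is constructed in \cite[Section 4]{LS}. All these conditions are sufficient ones.

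We determine the exact range of the theory. \emph{Either of the operators \eqref{A} admits a transmutation on $C[-a,a]$ if and only if $f$ has bounded variation} (Theorem \ref{main}). In particular, the Darboux transformation always preserves the existence of a transmutation. Whenever the transmutations exist, we express one kernel through the other in closed form (Theorem \ref{formula}). For positive $f$ the continuity assumption can be removed from the criterion for $\mathbf T_1$, $\mathbf T_2$ to be bounded (Theorem \ref{positive}).

Sufficiency is proved by successive approximations, as in \cite{Zeng}, and we claim no novelty for that method. The main result is necessity, which to our knowledge is new for real $f$ as well. It is akin to Baxter's theorem on orthogonal polynomials \cite{Baxter}. Here, however, the kernels may be singular measures, for which Wiener's inversion lemma fails. Moreover, the hypothesis controls only one row of the transfer matrix, and for complex $f$ there is no positivity. We combine Krein's integral equation \cite{Krein} (see also \cite{Denisov}) and an expansion of the kind used by Kac \cite{Kac} with arguments based on characters of a measure algebra and on Baire's theorem.

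Section \ref{S2} contains the definitions and the statement of the criterion. In Section \ref{S3} we construct the transmutations and relate their kernels. Necessity is proved in Section \ref{S4}. The Dirac system is treated in Section \ref{S5}, and Section \ref{S6} concludes the paper.

\section{Transmutation operators and transfer matrices}\label{S2}

\subsection{Transmutations and recursive integrals}

Let $I=[-a,a]$. Except in Subsection \ref{Spos}, $f$ is a continuous complex-valued function without zeros on $I$, and $f(0)=1$. We write $f=e^\sigma$ with $\sigma$ continuous, $\sigma(0)=0$, and abbreviate ``of bounded variation'' to BV. On any segment, $f$ is BV if and only if $\sigma$ is, and the same is true of $1/f$ and $f^{-2}$.

Let $D_1=f\partial_x\frac1f$ and $D_2=\frac1f\partial_xf$, with the domains $fC^1(I)$ and $\frac1fC^1(I)$. Then $A_1=D_2D_1$ and $A_2=D_1D_2$ act in $C(I)$ on their natural domains. Replacing $f$ by $1/f$ interchanges them.

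\begin{definition}
A bounded linear operator $T$ on $C(I)$ intertwines $A_j$ and $\partial_x^2$ if $Tu\in\operatorname{dom}A_j$ and $A_jTu=Tu''$ for all $u\in C^2(I)$. If $T$ also has a bounded inverse, it is called a transmutation for $A_j$.
\end{definition}

The recursive integrals of \cite{CKT,KT} are $\varphi_0=f$, $\psi_0=1/f$ and
\[
\varphi_k(x)=kf(x)\int_0^x\frac{\psi_{k-1}}f\,ds,\qquad \psi_k(x)=\frac k{f(x)}\int_0^xf\varphi_{k-1}\,ds .
\]

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The function $f$ has bounded variation on $I$.
\item[(ii)] There exists a transmutation for $A_1$.
\item[(iii)] Some injective bounded operator on $C(I)$ intertwines $A_1$ and $\partial_x^2$.
\item[(iv)] The linear map $x^k\mapsto\varphi_k$ is bounded on polynomials in the uniform norm.
\end{enumerate}
They are also equivalent to each of (ii)--(iv) stated for $A_2$ and $\psi_k$.
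\end{theorem}

The last assertion follows from the first, since (i) is invariant under $f\mapsto1/f$. Clearly (ii) implies (iii). Theorem \ref{suff} below shows that (i) implies (ii) and (iv), and in Section \ref{S4} we show that each of (iii), (iv) implies (i).

\subsection{The transfer matrix}

Consider the system
\begin{equation}\label{sys}
D_1y_1=\lambda y_2,\qquad D_2y_2=\lambda y_1 .
\end{equation}
For $u=y_1/f$ and $v=fy_2$ it reads
\begin{equation}\label{uv}
u'=\lambda f^{-2}v,\qquad v'=\lambda f^2u .
\end{equation}
Let
\[
Y(x,z;\lambda)=\begin{pmatrix}C&S\\ \widetilde S&\widetilde C\end{pmatrix}(x,z;\lambda)
\]
be the matrix taking the value of a solution of \eqref{sys} at $z$ to its value at $x$. We usually omit $\lambda$. The entries are entire in $\lambda$; $C,\widetilde C$ are even, $S,\widetilde S$ are odd, and $\det Y=1$. From $Y(x,w)=Y(x,z)Y(w,z)^{-1}$ we get
\begin{gather}
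S(z,x)=-S(x,z),\qquad C(z,x)=\widetilde C(x,z),\label{inv}\\
S(x,w)=S(x,z)C(w,z)-C(x,z)S(w,z).\label{wr}
\end{gather}
Every solution of $A_1y=\lambda^2y$ is a combination of $C(\cdot,0)$ and $S(\cdot,0)/\lambda$. Hence \eqref{wr} gives
\begin{equation}\label{three}
S(x,z)y(w)+S(z,w)y(x)+S(w,x)y(z)=0 .
\end{equation}
Successive approximations in \eqref{uv} yield
\begin{gather}
(C+S)(x,0;\lambda)=\sum_{k\ge0}\frac{\lambda^k}{k!}\varphi_k(x),\label{spps}\\
C(x,z;0)=\frac{f(x)}{f(z)},\qquad \partial_\lambda S(x,z;0)=f(x)f(z)\int_z^xf^{-2}\,ds.\label{zero}
\end{gather}

\begin{lemma}\label{local}
The entries of $Y(x,z)$ have exponential type at most $|x-z|$. For every $\theta\in\mathbb R$,
\begin{equation}\label{free}
Y\Big(x,z;\frac{i\theta}{x-z}\Big)\to\begin{pmatrix}\cos\theta&i\sin\theta\\ i\sin\theta&\cos\theta\end{pmatrix}
\quad\text{uniformly as }|x-z|\to0,\ x\ne z .
\end{equation}
\end{lemma}

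\begin{proof}
Replacing $(u,v)$ by $(f(z)u,v/f(z))$ replaces $f$ in \eqref{uv} by $f/f(z)$, which is uniformly close to $1$ near $z$. Rescaling the segment between $z$ and $x$ to unit length gives \eqref{free}. Next, divide this segment into finitely many parts, on each of which $|f(s)/f(s')|^2\le1+\varepsilon$. The same substitution and Gronwall's inequality on each part give $\|Y\|\le c_\varepsilon e^{(1+\varepsilon)|\lambda||x-z|}$.
\end{proof}

\subsection{Measures}

Measures are finite complex Borel measures on $\mathbb R$, unless called locally finite. We write $\|\mu\|$ for the total variation, $\|\mu\|_s$ for the total variation of the singular part, and $\check\mu$ for the reflection of $\mu$. A compactly supported measure or distribution is identified with its transform $\int e^{\lambda t}d\mu(t)$, so that products become convolutions. Put $\Delta_t=\delta_t-\delta_{-t}$. For $f\equiv1$ the transfer matrix is denoted by $Y^0$; in particular $S^0(x,z)=\frac12\Delta_{x-z}$.

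We use three classical facts.
\begin{itemize}
\item[(F1)] An entire function of exponential type at most $\ell$, bounded on the imaginary axis, is the transform of a distribution supported in $[-\ell,\ell]$. This is the Paley--Wiener--Schwartz theorem combined with the Phragm\'en--Lindel\"of principle.
\item[(F2)] If $\mu$ has no atoms, the mean value of $|\int e^{i\xi t}d\mu(t)|^2$ over $\xi\in\mathbb R$ is zero (Wiener's theorem, see \cite{Katz}). The discrete part of a convolution is the convolution of the discrete parts.
\item[(F3)] Let $\mathcal M_L$ be the Banach algebra of measures with finite norm $\int e^{L|t|}d|\mu|$. A character of $\mathcal M_L$ either vanishes on all absolutely continuous measures or is the evaluation of the transform at a point $\lambda$ with $|\operatorname{Re}\lambda|\le L$. This follows from the description of the characters of the ideal $L^1(e^{L|t|}dt)$, see \cite{GRS}.
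\end{itemize}

\begin{lemma}\label{divide}
Let a measure $\mu$ be supported in $[-\ell,\ell]$ and have an atom at $\ell$. Then $\mu*G=\delta_0$ for a locally finite measure $G$ supported in $(-\infty,-\ell]$, and $\int e^{-L|t|}d|G|<\infty$ for some $L>0$.
\end{lemma}

\begin{proof}
Write $\mu=c\,\delta_\ell*(\delta_0-\rho)$ with $\rho$ concentrated on $[-2\ell,0)$. For large $L$ we have $\int e^{Lt}d|\rho|<1$. Take $G=c^{-1}\delta_{-\ell}*\sum_{n\ge0}\rho^{*n}$.
\end{proof}

\section{Transmutation operators for Darboux pairs of bounded variation}\label{S3}

\subsection{Construction of the transmutations}

\begin{proposition}\label{series}
Let $\sigma$ have finite variation $V$ on the segment between $z$ and $x$. Then the entries of $Y(x,z)-Y^0(x,z)$ are measures without atoms, supported in $|t|\le|x-z|$, of norm at most $e^V-1$.
\end{proposition}

\begin{proof}
Take the solution with $y_1(z)=y_2(z)=1$, so that $y_1=C+S$ and $y_2=\widetilde C+\widetilde S$. Since $\sigma$ is continuous and BV, \eqref{uv} gives $dy_1=y_1\,d\sigma+\lambda y_2\,dx$ and $dy_2=-y_2\,d\sigma+\lambda y_1\,dx$. Thus $w_\pm=(y_1\pm y_2)/2$ satisfy
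\begin{equation}\label{w}
dw_\pm=\pm\lambda w_\pm\,dx+w_\mp\,d\sigma,\qquad w_+(z)=1,\quad w_-(z)=0 .
\end{equation}
Variation of constants and iteration give $y_1=\sum P_n$ and $y_2=\sum(-1)^nP_n$, where $P_0=\delta_{x-z}$ and
\[
\int u\,dP_n(x,z)=\int_z^x\!\int_z^{s_n}\!\!\cdots\!\int_z^{s_2}u\Big(\sum_{j=0}^n(-1)^j(s_{j+1}-s_j)\Big)\,d\sigma(s_1)\cdots d\sigma(s_n),
\]
with $s_0=z$, $s_{n+1}=x$. The argument of $u$ has modulus at most $|x-z|$, and $\|P_n\|\le V^n/n!$.

Let $\omega(\varepsilon)$ be the largest variation of $\sigma$ over a subsegment of length at most $\varepsilon$; it tends to zero with $\varepsilon$. The argument of $u$ equals $2s_1$ plus a quantity independent of $s_1$. Integrating in $s_1$ first, we get for every interval $J$
\begin{equation}\label{small}
\sum_{n\ge1}|P_n|(J)\le\omega(|J|)\,e^V .
\end{equation}
Hence $P_n$ has no atoms for $n\ge1$. It remains to take even and odd parts.
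\end{proof}

For $f$ BV on $I$ we put $K_1(x)=\sum_{n\ge1}P_n(x,0)$, $K_2(x)=\sum_{n\ge1}(-1)^nP_n(x,0)$ and
\begin{equation}\label{T}
\mathbf T_ju(x)=u(x)+\int_{|t|\le|x|}u(t)\,K_j(x)(dt),\qquad j=1,2 .
\end{equation}

\begin{theorem}\label{suff}
Let $f$ be BV on $I$. Then $\mathbf T_j$ is a transmutation for $A_j$. Moreover, $\mathbf T_1[x^k]=\varphi_k$, $\mathbf T_2[x^k]=\psi_k$, and on $C^1(I)$
\begin{equation}\label{comm}
D_1\mathbf T_1=\mathbf T_2\partial_x,\qquad D_2\mathbf T_2=\mathbf T_1\partial_x .
\end{equation}
\end{theorem}

\begin{proof}
Let $V$ be the variation of $\sigma$ on $I$. We have $\sup|\mathbf T_ju|\le e^V\max|u|$ and $\mathbf T_j[e^{\lambda x}]=y_j$, where $z=0$. Exponentials span a dense subspace of $C(I)$ and of $C^1(I)$. Hence $\mathbf T_j$ is a bounded operator on $C(I)$, and the identities
\[
\frac{\mathbf T_1u(x)}{f(x)}=u(0)+\int_0^x\frac{\mathbf T_2u'}f\,ds,\qquad
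f(x)\mathbf T_2u(x)=u(0)+\int_0^xf\,\mathbf T_1u'\,ds,
\]
true for exponentials by \eqref{uv}, hold on $C^1(I)$. They give \eqref{comm}, the images of the powers, and $A_j\mathbf T_ju=\mathbf T_ju''$ for $u\in C^2(I)$.

With respect to the equivalent norm $\max e^{-L|x|}|u(x)|$, the integral operator in \eqref{T} has norm at most
\[
\sup_x\int e^{-L(|x|-|t|)}\,|K_j(x)|(dt)\le\big(2\omega(\varepsilon)+e^{-L\varepsilon}\big)e^V
\]
by \eqref{small}. Choosing first $\varepsilon$ and then $L$, we make this less than $1$. So $\mathbf T_j$ is invertible.
\end{proof}

For $f\in C^2(I)$ these are the operators of \cite{KT}, since they act in the same way on polynomials.

\subsection{The kernel for the Darboux transformed operator}

Formula \eqref{KT} involves $\partial_t\mathbf K_1$ and $f'(0)$, neither of which is now available. Instead we eliminate $w_+$ from the equation for $w_-$ in \eqref{w}. For smooth $f$ this amounts to integrating the Vekua equation of \cite{KT2} along a characteristic.

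\begin{theorem}\label{formula}
Let $f$ be BV on $I$. Then for every $x\in I$
\begin{equation}\label{K2}
K_2(x)=K_1(x)-\frac2{f(x)}\int_0^x\big(\delta_{2s-x}+\delta_{s-x}*K_1(s)\big)\,df(s).
\end{equation}
\end{theorem}

\begin{proof}
Take $z=0$ and substitute $w_+=y_1-w_-$ into \eqref{w}. We get $dw_-+\lambda w_-dx+w_-d\sigma=y_1d\sigma$, that is $d(fe^{\lambda x}w_-)=e^{\lambda x}y_1\,df$. Therefore
\[
y_1(x)-y_2(x)=\frac2{f(x)}\int_0^xe^{\lambda(s-x)}y_1(s)\,df(s).
\]
Since $y_j(s)$ is the transform of $\delta_s+K_j(s)$, this is the transform of \eqref{K2}.
\end{proof}

\begin{corollary}\label{ac}
Let $f$ be BV on $I$. The measures $K_1(x)$, $x\in I$, are all absolutely continuous if and only if $f$ is absolutely continuous. In this case $\mathbf T_ju(x)=u(x)+\int_{-x}^x\mathbf K_j(x,t)u(t)\,dt$, and for every $x$ and almost every $t$ with $|t|<|x|$,
\begin{equation}\label{K2ac}
\mathbf K_2(x,t)=\mathbf K_1(x,t)-\frac1{f(x)}\bigg(f'\Big(\frac{x+t}2\Big)+2\int_{\frac{x+t}2}^x\mathbf K_1(s,x+t-s)f'(s)\,ds\bigg).
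\end{equation}
\end{corollary}

\begin{proof}
If $\sigma$ is absolutely continuous, so is $P_n$ for $n\ge1$ (integrate in $s_1$ first). Then \eqref{K2ac} follows from \eqref{K2} by Fubini's theorem.

Conversely, let all $K_1(x)$ be absolutely continuous. By Proposition \ref{series}, as $x'\to x$,
\[
\delta_{x'}+K_1(x')=\delta_{x'-x}*w_+(x)+\delta_{x-x'}*w_-(x)+o(1)
\]
in norm. Convolve with $\delta_{x'-x}$ and average in $x'$ over a short segment with endpoint $x$. The left side and the first term on the right become absolutely continuous. Hence $w_-(x)=(K_1(x)-K_2(x))/2$ is a norm limit of absolutely continuous measures. By \eqref{K2}, the measure $\int_0^x\delta_{2s-x}\,df(s)$, an affine image of $df$, is then absolutely continuous. Take $x=\pm a$.
\end{proof}

\subsection{Examples}

For $f=x+1$ and $a<1$ one has $\mathbf K_1=\frac12$. Formula \eqref{K2ac} gives
\[
\mathbf K_2(x,t)=\frac12-\frac{1+(x-t)/2}{x+1}=\frac{t-1}{2(x+1)},
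\]
in agreement with \cite{KT}. The function $f=\exp\sqrt{|x|}$ is not in $W^{1,2}$, but its kernels are functions satisfying \eqref{K2ac}. If $\sigma$ is Cantor's function, then $\mathbf T_1$ and $\mathbf T_2$ exist and their kernels have singular parts.

By Theorem \ref{main}, no transmutation exists for $\sigma=x\sin(1/x)$, although the potential is smooth away from one point. Nor does one exist for the nowhere differentiable Weierstrass function $\sigma=\sum_{n\ge1}2^{-n}\sin(2^nx)$, which is H\"older continuous of every order less than $1$.

\section{Necessity of bounded variation}\label{S4}

We shall prove that the set of points near which $f$ is not BV is empty. Krein's equation shows that $f$ is BV on one side of a point when a certain distribution is a measure. An argument with characters shows that the variation cannot become infinite at the end of an interval where $f$ is locally BV. These two steps leave the possibility of a perfect exceptional set, which is excluded by Baire's theorem.

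\subsection{Consequences of the intertwining relation}

\begin{lemma}\label{reduce}
Assume (iii) or (iv) of Theorem \ref{main}. Then there is a bounded, weak-$*$ continuous family of measures $m_x$ on $I$, $x\in I$, whose transforms solve $A_1y=\lambda^2y$ as functions of $x$, and such that
\begin{equation}\label{mm}
S(x,z)=m_x*\check m_z-\check m_x*m_z .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the operator in (iii), or the continuous extension of the map in (iv). Write $Tu(x)=\int u\,dm_x$ and $y(x,\lambda)=T[e^{\lambda t}](x)$. It suffices to obtain \eqref{mm} up to a nonzero constant factor, since we can then rescale $m_x$. Under (iv) we have $y=(C+S)(\cdot,0)$ by \eqref{spps}, and \eqref{wr} applies.

Under (iii) we have $y=\alpha(\lambda)C(\cdot,0)+\beta(\lambda)S(\cdot,0)/\lambda$, where $\alpha=y(0,\lambda)$ and
\[
\frac{y(x)}{f(x)}=\alpha+\beta\int_0^xf^{-2}ds+\lambda^2\int_0^xf^{-2}(s)\int_0^sf(t)y(t)\,dt\,ds .
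\]
Choosing $x$ with $\int_0^xf^{-2}ds\ne0$, we see that $\beta$, like $\alpha$, is entire of exponential type. By \eqref{wr},
\[
y(x,\lambda)y(z,-\lambda)-y(x,-\lambda)y(z,\lambda)=W(\lambda)S(x,z;\lambda),
\]
where $W(\lambda)=\big(\alpha(-\lambda)\beta(\lambda)-\alpha(\lambda)\beta(-\lambda)\big)/\lambda$. For $\lambda\ne0$ the solutions $T[e^{\pm\lambda t}]$ are linearly independent, so $W(\lambda)\ne0$. The independent solutions $T[1]$ and $T[t]$ have the coefficients $(\alpha(0),\beta(0))$ and $(\alpha'(0),\beta'(0))$, so $W(0)\ne0$. An even entire function of exponential type without zeros is constant.
\end{proof}

Until the end of Subsection \ref{Sbaire} we fix such a family and a number $M\ge1$ bounding all $\|m_x\|$ and $\|S(x,z)\|$. The hypotheses are preserved when $f(x)$ is replaced by $f(-x)$, so each one-sided statement below has a mirror image. For $x\ne z$ we say that $S(x,z)$ has an \emph{edge atom} if it has an atom at $|x-z|$.

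\begin{lemma}\label{bounded}
The matrices $Y(x,z;i\xi)$ are bounded uniformly in $x,z\in I$ and $\xi\in\mathbb R$. Consequently the entries of $Y(x,z)$ are distributions supported in $|t|\le|x-z|$.
\end{lemma}

\begin{proof}
Only large $|\xi|$ matter. For a solution of \eqref{sys} with $\lambda=i\xi$, write $y_1(x')=C(x',x)y_1(x)+S(x',x)y_2(x)$ with $|x'-x|=\pi/(2|\xi|)$. By \eqref{free} we get $\sup|y_2|\le4\sup|y_1|$. So the bound for $S$ gives one for $\widetilde C$, hence for $C$ by \eqref{inv}, and then for $\widetilde S$. Now apply Lemma \ref{local} and (F1).
\end{proof}

\subsection{Krein's equation}

Let $z<x_0$, $\ell=x_0-z$, and denote the entries of $Y(x_0,z)$ by $C_*,S_*,\widetilde S_*,\widetilde C_*$. Suppose that $S_*$ has an edge atom, and let $G$ be its inverse from Lemma \ref{divide}. Put
\begin{equation}\label{H}
k=G+\check G,\qquad H=C_**k .
\end{equation}
The distribution $H$ is even. Since $S_*$ is odd, $S_**k=0$.

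\begin{lemma}\label{krein}
Let $0<b\le\ell$ and $x=z+b$. Then $H*S(x,z)=0$ on $(-b,b)$. If $H$ is a measure in a neighborhood of $0$, then $f$ is BV on $[z,z+\varepsilon]$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
By \eqref{wr},
\[
C_**G*S(x,z)-C(x,z)=G*S(x,x_0),
\]
and the right side is supported in $(-\infty,-b]$. Let $\vartheta$ be the indicator of $(-\infty,0)$ and $E=S(x,z)*\vartheta$. The function $E$ is even almost everywhere, vanishes outside $[-b,b]$, and $|E|\le M$. We obtain $C_**G*E=C(x,z)*\vartheta$ on $(-b,\infty)$. Adding the reflected identity and using \eqref{zero}, we find that $e=f(z)E/f(x)$ satisfies
\begin{equation}\label{Keq}
H*e=1\quad\text{on }(-b,b),\qquad \int_{-b}^be\,dt=f^2(z)\int_z^{z+b}f^{-2}ds .
\end{equation}
Differentiation of the first equality proves the first assertion.

Let $H$ be a measure near $0$. As $e$ is bounded uniformly in $b$, \eqref{Keq} shows that $|H|([-2b,2b])$ does not tend to zero with $b$. So $c=H(\{0\})\ne0$. For a small $\varepsilon$, the restriction of $H$ to $[-2\varepsilon,2\varepsilon]$ equals $c(\delta_0-\rho)$ with $\|\rho\|<1$. For $b<\varepsilon$ we solve the equation $e=c^{-1}+\rho*e$ on $(-b,b)$ by iteration and integrate in $t$:
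\[
c\int_{-b}^be\,dt=\sum_{n\ge0}\int(2b-\theta_n)_+\,d\rho(s_1)\cdots d\rho(s_n)=\int(2b-\theta)_+\,d\Theta(\theta).
\]
Here $\theta_n$ is the diameter of the set $\{0,s_1,s_1+s_2,\dots,s_1+\dots+s_n\}$, and $\Theta$ is the sum of the images of $\rho^{\otimes n}$ under $\theta_n$. It is a finite measure independent of $b$. Differentiating in $b$ gives
\[
cf^2(z)f^{-2}(z+b)=2\Theta([0,2b))\quad\text{for almost all }b\in(0,\varepsilon).
\]
Hence $f^{-2}$, and with it $f$, is BV on $[z,z+\varepsilon]$.
\end{proof}

We need two situations in which this lemma applies.

\begin{lemma}\label{open}
Let $x_1<z<x_0$. If $f$ is BV on $[x_1,z]$ and $S(x_0,z)$ has an edge atom, then $f$ is BV in a neighborhood of $z$.
\end{lemma}

\begin{proof}
By Proposition \ref{series}, $C(x_1,z)$ is a measure and $S(x_1,z)$ has an edge atom. By \eqref{wr}, $S(x_1,z)*C_*=S(x_1,x_0)+C(x_1,z)*S_*$ is a measure. Lemma \ref{divide} shows that $C_*$ is a measure. So $H$ is a locally finite measure, and Lemma \ref{krein} applies.
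\end{proof}

\begin{lemma}\label{seed}
If $\|S(x,z)-S^0(x,z)\|\le\frac1{16}$ for all $x\in(z,x_0]$, then $f$ is BV on $[z,z+\varepsilon]$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
The measure $S_*$ has an edge atom, so $H$ is defined. Let $H_\nu$ be its mollification by a standard even mollifier supported in $[-\nu,\nu]$, with $\nu$ small. On $[-3\ell,3\ell]$, $H$ coincides with the convolution of $C_*$ and a compactly supported measure. By Lemma \ref{bounded} this convolution has a bounded Fourier transform. Hence $H_\nu=O(1/\nu)$ on $[-2\ell,2\ell]$. For the same reason, the average of $H_\nu$ against a fixed smooth bump rescaled to a subinterval of length $d$ is $O(1/d)$, uniformly in $\nu$.

Put $R_b=(S-S^0)(z+b,z)$. The first assertion of Lemma \ref{krein} gives
\[
H_\nu(t)=H_\nu(t-2b)+2(R_b*H_\nu)(t-b),\qquad \nu<t<2b-\nu .
\]
Let $N(r)=\int_{-2r}^{2r}|H_\nu|\,dt$ and $\ell/2\le r<r'\le\ell$. Average this identity in $b\in(r,r')$ against a smooth bump, take absolute values and integrate over $\nu<t<2r-\nu$. The first term contributes $O(1/(r'-r))$, and the second at most $N(r')/8$. The two omitted intervals of length $\nu$ in $(0,2r)$ contribute $O(1)$. As $H_\nu$ is even,
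\[
N(r)\le\frac14N(r')+\frac c{r'-r}
\]
with $c$ independent of $\nu,r,r'$. Iterate along $r_n=\ell(1-2^{-n})$, $n\ge1$. Since $N(\ell)<\infty$, we obtain a bound for $N(\ell/2)$ independent of $\nu$. Thus $H$ is a measure on $(-\ell,\ell)$, and Lemma \ref{krein} applies.
\end{proof}

\subsection{The variation at an endpoint}

\begin{lemma}\label{sing}
Let $x$ be an endpoint of a nondegenerate segment on which $f$ is BV. Then for every $z\in I$ the distribution $\widetilde C(x,z)$ is a measure, and $\|\widetilde C(x,z)\|_s\le12M$.
\end{lemma}

\begin{proof}
For $x'$ in this segment and close to $x$, Proposition \ref{series} gives $\|C(x',x)\|\le2$ and $\|(S-S^0)(x',x)\|\le\frac14$. So
\[
S(x',x)*\widetilde C(x,z)=S(x',z)-C(x',x)*S(x,z)
\]
is a measure of norm at most $3M$. Convolve with $2\delta_{x-x'}$ and average over such $x'$ with a smooth compactly supported probability density. The result is
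\[
(\delta_0-\phi+R)*\widetilde C(x,z)=\mu,\qquad \phi\in C_c^\infty,\quad\|R\|\le\tfrac12,\quad\|\mu\|\le6M .
\]
Hence $\widetilde C(x,z)=(\delta_0+R)^{-1}*(\mu+\phi*\widetilde C(x,z))$. The inverse has norm at most $2$, and $\phi*\widetilde C(x,z)\in C_c^\infty$.
\end{proof}

\begin{lemma}\label{closed}
If $f$ is BV on $[x,x_0]$ for every $x\in(z,x_0)$, then $f$ is BV on $[z,x_0]$.
\end{lemma}

\begin{proof}
For $z<x<x_0$ we have
\begin{equation}\label{col}
\begin{pmatrix}S_*\\ \widetilde C_*\end{pmatrix}=Y(x_0,x)*\begin{pmatrix}S(x,z)\\ \widetilde C(x,z)\end{pmatrix}.
\end{equation}
All entries here, and those of the inverse matrix $Y(x,x_0)$, are measures by Proposition \ref{series} and Lemma \ref{sing}.

\emph{Step 1: $S_*$ has an edge atom.} Take discrete parts in \eqref{col}. That of $Y(x_0,x)$ is $Y^0(x_0,x)$. So the discrete part of $S_*+\widetilde C_*$ is the translate by $x_0-x$ of the discrete part of $(S+\widetilde C)(x,z)$, and it is supported in $[\ell-2(x-z),\ell]$. Letting $x\to z$, we see that it equals $c\,\delta_\ell$. The discrete parts of $S_*$ and $\widetilde C_*$ are the odd and even parts of $c\,\delta_\ell$. By $\det Y=1$ and Lemma \ref{bounded}, $|S_*|+|\widetilde C_*|$ is bounded away from zero on the imaginary axis. Hence $c\ne0$ by (F2).

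Thus $k$ and $H$ in \eqref{H} are defined. Fix $L>0$ with $\int e^{-L|t|}d|k|<\infty$.

\emph{Step 2: there are $B_1,B_2\in\mathcal M_L$ such that}
\begin{equation}\label{bez}
B_1*S_*+B_2*\widetilde C_*=\delta_0 .
\end{equation}
Otherwise some character $\chi$ of $\mathcal M_L$ annihilates $S_*$ and $\widetilde C_*$. Their transforms have no common zero, so by (F3) $\chi$ vanishes on absolutely continuous measures. The same holds for the characters $\chi_\xi(\mu)=\chi(e^{i\xi t}\mu)$, $\xi\in\mathbb R$. Therefore $|\chi_\xi(\mu)|\le e^{2aL}\|\mu\|_s$ for every $\mu$ supported in $[-2a,2a]$.

Let $\mu$ be $S(x,z)$ or $\widetilde C(x,z)$. Inverting \eqref{col} gives $\chi(\mu)=0$. By Lemma \ref{sing},
\[
|\chi_\xi(\mu)|=\big|\chi\big((e^{i\xi t}-1)\mu\big)\big|\le12Me^{2aL}|\xi|(x-z).
\]
The first row of $Y(x_0,x)$ consists of $\widetilde C(x,x_0)$ and $S(x_0,x)$, whose singular parts have norms at most $12M$. Apply $\chi_\xi$ to the first row of \eqref{col} and let $x\to z$. We get $\chi(e^{i\xi t}S_*)=0$ for all $\xi$. The functions $e^{i\xi t}$ span a dense subspace of $L^1(|S_*|)$, so $\chi(gS_*)=0$ for every $g\in L^1(|S_*|)$. For $g$ the indicator of $\{\ell\}$ this gives $\chi(\delta_\ell)=0$. That is impossible, because $\delta_\ell$ is invertible.

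\emph{Step 3: $H$ is a locally finite measure.} Let $\phi\in C_c^\infty$. Convolve \eqref{bez} with $\phi*C_*$ and use $C_**\widetilde C_*=\delta_0+\widetilde S_**S_*$. We obtain
\[
\phi*C_*=\phi*B_2+B*S_*,\qquad B=B_1*(\phi*C_*)+B_2*(\phi*\widetilde S_*)\in\mathcal M_L .
\]
The locally finite measures with $\int e^{-L|t|}d|\mu|<\infty$ form a module over $\mathcal M_L$, so we may convolve this identity with $k$. Since $S_**k=0$, it follows that $\phi*H=\phi*B_2*k$. Hence $H=B_2*k$ is a locally finite measure. Lemma \ref{krein} finishes the proof.
\end{proof}

\subsection{The exceptional set is empty}\label{Sbaire}

Let $F$ be the closed set of points having no neighborhood in $I$ on which $f$ is BV. By Lemma \ref{closed} and its mirror image, $f$ is BV on the closure of each component of $I\setminus F$. Hence $F$ has no isolated points. A \emph{portion} of $F$ is a nonempty intersection of $F$ with an open interval.

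\begin{lemma}\label{baire}
If $F\ne\emptyset$, then there are $\alpha<\beta$ in $F$ such that $F\cap(\alpha,\beta)\ne\emptyset$ and
\begin{equation}\label{near}
\|S(x,z)-S^0(x,z)\|\le\tfrac1{16}\qquad\text{for all }x,z\in F\cap[\alpha,\beta].
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=1/224$. By \eqref{free},
\begin{equation}\label{half}
\|S(x,z)\|\ge\tfrac12\qquad\text{whenever }|x-z|\text{ is positive and sufficiently small}.
\end{equation}

\emph{Step 1: an atom of $m_x$ persists on a portion.} Let $\varepsilon=|x-z|$. Since $S(x,z)$ is supported in $[-\varepsilon,\varepsilon]$, \eqref{mm} gives
\[
\|S(x,z)\|\le2M\sup_t|m_x|([t-\varepsilon,t+\varepsilon]).
\]
Letting $z\to x$ and using \eqref{half}, we see that every $m_x$ has an atom.

For rational $t_0$, rational $r>0$ and nonzero $c\in\mathbb Q+i\mathbb Q$, consider the set of those $x\in F$ for which
\[
|m_x-c\,\delta_\tau|\big((t_0-3r,t_0+3r)\big)\le\frac{\eta|c|}{3M}\quad\text{for some }\tau\in[t_0-r,t_0+r].
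\]
These sets cover $F$. They are closed, because the variation on an open set is weak-$*$ lower semicontinuous. By Baire's theorem one of them contains a portion $P$. We take $P$ of diameter less than $r$ and so small that \eqref{half} holds on it. For $x\in P$ the point $\tau=\tau(x)$ is unique. The graph of $\tau$ is closed in $P\times[t_0-r,t_0+r]$, so $\tau$ is continuous.

Apply \eqref{three} to $m$ and restrict the resulting identity of measures to $[t_0-2r,t_0+2r]$. For $x,z,w\in P$ we obtain
\begin{equation}\label{appr}
\big\|S(x,z)*\delta_{\tau(w)}+S(z,w)*\delta_{\tau(x)}+S(w,x)*\delta_{\tau(z)}\big\|\le\eta .
\end{equation}

\emph{Step 2: $\tau$ is not constant.} Otherwise $\|S(x,z)+S(z,w)-S(x,w)\|\le\eta$. Choose $x,z\in P$ with $\|S(x,z)\|>\sup_{P\times P}\|S\|-\frac14$, and let $w\to z$ in $P\setminus\{z\}$. The support of $S(z,w)$ shrinks to the origin, where the odd measure $S(x,z)$ has no atom. By \eqref{half}, $\|S(x,w)\|\ge\|S(x,z)\|+\frac12-\eta-o(1)$, which exceeds the supremum.

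\emph{Step 3: $S$ is close to a pair of atoms.} Fix $w,z_0\in P$ with $\tau(z_0)\ne\tau(w)$. Inequality \eqref{appr} is unchanged if a constant is subtracted from $\tau$, so let $\tau(w)=0$. Put $\tau_0=\tau(z_0)$ and $S_x=S(x,w)$. Then
\begin{equation}\label{appr2}
\big\|S(x,z)+S_z*\delta_{\tau(x)}-S_x*\delta_{\tau(z)}\big\|\le\eta .
\end{equation}
Add to this measure its reflection and take $z=z_0$:
\[
\big\|S_{z_0}*\Delta_{\tau(x)}-S_x*\Delta_{\tau_0}\big\|\le2\eta .
\]
Restrict the last measure to $[\tau_0-\varepsilon,\tau_0+\varepsilon]$, where $\varepsilon=|\tau(x)|+|x-w|$, and let $x\to w$. Once $\varepsilon<|\tau_0|$, the second term restricts to $S_x*\delta_{\tau_0}$. The first restricts to $\gamma\,\delta_{\tau_0}*\Delta_{\tau(x)}$, where $\gamma=S_{z_0}(\{\tau_0\})$, up to an error of norm at most $2|S_{z_0}|(\{0<|t-\tau_0|\le2\varepsilon\})\to0$. After shrinking $P$ around $w$ we therefore have $\|S_x-\gamma\Delta_{\tau(x)}\|\le3\eta$ on $P$. Substitution into \eqref{appr2} gives
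\begin{equation}\label{pair}
\big\|S(x,z)-\gamma\Delta_{\tau(x)-\tau(z)}\big\|\le7\eta=\tfrac1{32},\qquad x,z\in P .
\end{equation}

\emph{Step 4: the atoms lie at the edges.} Let $x\ne z$ in $P$. By \eqref{half} and \eqref{pair}, $\tau(x)\ne\tau(z)$ and $|\gamma|>\frac1{32}$. Thus $S(x,z)$ has an atom at $\tau(x)-\tau(z)$, and so the quotient
\[
\kappa(x,z)=\frac{\tau(x)-\tau(z)}{x-z}
\]
lies in $[-1,1]$. Let $\kappa_0$ be any limit value of $\kappa$ as $|x-z|\to0$. By \eqref{free} and \eqref{pair},
\[
|\sin\theta-2\gamma\sin\kappa_0\theta|\le\tfrac1{32}\qquad\text{for all }\theta\in\mathbb R .
\]
If $|\kappa_0|\ne1$, the mean square of the left side would be at least $\frac12$. So $\kappa_0=\pm1$ and $|1-2\gamma\kappa_0|\le\frac1{32}$, which allows only one sign. Changing the signs of $\tau$ and $\gamma$ in \eqref{pair} if necessary, we have $|1-2\gamma|\le\frac1{32}$ and $\kappa\to1$ uniformly as $|x-z|\to0$. Shrink $P$ so that $\kappa>0$, and choose $\alpha<\beta$ in $P$ with a point of $P$ between them.

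Let $(z,x)$ be a component of $[\alpha,\beta]\setminus F$. Then $f$ is BV on $[z,x]$, and by Proposition \ref{series} the only atoms of $S(x,z)$ are at $\pm(x-z)$. Hence $\kappa(x,z)=1$. Extend $\tau$ linearly over these components. The extension is Lipschitz on $[\alpha,\beta]$. Its derivative equals $1$ off $F$. It also equals $1$ at every point of $F$ where it exists, since $F$ has no isolated points. Therefore $\tau(x)-\tau(z)=x-z$, and \eqref{pair} gives \eqref{near}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume (iii) or (iv), suppose $F\ne\emptyset$, and take $\alpha,\beta$ from Lemma \ref{baire}. If $[\alpha,\beta]\subset F$, then Lemma \ref{seed} shows that $f$ is BV on some $[\alpha,\alpha+\varepsilon]$, a contradiction.

Otherwise $[\alpha,\beta]\setminus F$ has a component, and one of its endpoints $z\in F$ lies in $(\alpha,\beta)$. By symmetry let it be the right endpoint. Then $f$ is BV on a segment $[x_1,z]$, and $S(\beta,z)$ has an edge atom by \eqref{near}. Lemma \ref{open} gives $z\notin F$, again a contradiction. Thus $F=\emptyset$, and by compactness $f$ is BV on $I$.
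\end{proof}

\subsection{Discontinuous coefficients}\label{Spos}

Since $\mathbf T_1[1]=f$, continuity of $f$ is necessary for $\mathbf T_1$ to act in $C(I)$. Condition (iv), however, makes sense without it.

\begin{theorem}\label{positive}
Let $f$ be positive and measurable, with $f$ and $1/f$ bounded. Each of the maps $x^k\mapsto\varphi_k$ and $x^k\mapsto\psi_k$ is bounded in the uniform norm if and only if $f$ coincides almost everywhere with a BV function.
\end{theorem}

\begin{proof}
It suffices to treat the first map. Its boundedness is unaffected by a change of $f$ on a null set that keeps $f^{\pm1}$ bounded, because $\varphi_k/f$ is continuous. It is also unaffected by a constant factor, which only rescales the even and odd parts. We replace $f(x)$, $x<a$, by $\limsup_{\varepsilon\downarrow0}\frac1\varepsilon\int_x^{x+\varepsilon}f$ and normalize $f(0)=1$. Then $f$ is BV on any segment on which it is BV up to a null set.

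On such a segment, replace $\sigma$ by piecewise linear interpolants with mesh tending to zero. Their variation is at most $V$, and they converge to $\sigma$ boundedly almost everywhere. By \eqref{uv} the transfer matrices converge for each $\lambda$. Weak-$*$ compactness shows that Proposition \ref{series} remains true, except for the absence of atoms. Together with \eqref{spps} this proves sufficiency.

Conversely, let the map be bounded. By \eqref{spps} and \eqref{wr}, the $C(x,0)$ and $S(x,z)$ are uniformly bounded measures. Lemmas \ref{bounded}, \ref{krein}, \ref{open}, \ref{sing} and \ref{closed} now need the following three modifications.

First, the bound $|x-z|$ for the type follows from the Krein--de Branges formula \cite[Theorem 4.26]{Remling}. It states that the transfer matrix of a canonical system with Hamiltonian $\mathcal H\ge0$ has type $\int\sqrt{\det\mathcal H}$; here $\mathcal H=\operatorname{diag}(f^2,f^{-2})$. In the proof of Lemma \ref{bounded} take $|x'-x|=\theta/|\xi|$ with a small fixed $\theta>0$. Then $C(x',x;i\xi)$ is bounded, while
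\[
S(x',x;i\xi)=i\xi f(x)f(x')\int_x^{x'}f^{-2}ds+O(\theta^3)
\]
is bounded away from zero. This is all that proof requires.

Second, every $S(x,z)$ with $z<x$ has an edge atom. Indeed, for $\lambda>1/(x-z)$ take the solution of \eqref{uv} with $u(z)=0$, $v(z)=1$. Both components increase, $(uv)'\ge2\lambda uv$, and $uv\ge c_1>0$ at the point $z+1/\lambda$. Also $v(x)\le v(x-1/\lambda)+c_2u(x)\le c_3u(x)$. The constants do not depend on $\lambda$. Hence the limit of $e^{-\lambda(x-z)}S(x,z;\lambda)$ as $\lambda\to+\infty$, which is the mass at $x-z$, is positive. This replaces Step 1 of Lemma \ref{closed} and supplies the edge atoms in Lemma \ref{open}.

Third, Lemma \ref{sing} holds with the same proof when $f$ is continuous at $x$. In the proof of Lemma \ref{closed} we may take $x_0$ and $x$ among the points of continuity.

Since $C(a,0)$ is a measure, Lemma \ref{krein} shows that $f$ is BV on some $[0,\varepsilon]$. Let $z$ be the supremum of all such $\varepsilon$. The mirror image of Lemma \ref{closed} shows that $f$ is BV on $[0,z]$, and Lemma \ref{open} forces $z=a$. The segment $[-a,0]$ is treated in the same way.
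\end{proof}

\begin{remark}
Continuity and positivity cannot both be dropped. If $f$ is any measurable function with values in $\{1,i\}$, then $\varphi_k(x)=f(x)\big(\int_0^xf^2ds\big)^k$, and the map $x^k\mapsto\varphi_k$ has norm $1$.
\end{remark}

\section{Transmutation operators for the Dirac equation with a distributional scalar potential}\label{S5}

Consider the system $(\partial_x+U)\Psi_1=E\Psi_2$, $(-\partial_x+U)\Psi_2=E\Psi_1$, where the mass is included in the scalar potential $U$. Let $U=-\sigma'$ be the distributional derivative of a continuous complex-valued function, $\sigma(0)=0$, and put $f=e^\sigma$. We understand the system as $\mathcal D\Psi=E\Psi$, where
\[
\mathcal D=\begin{pmatrix}0&-D_2\\ D_1&0\end{pmatrix},\qquad\text{and we put}\qquad
\mathcal D_0=\begin{pmatrix}0&-\partial_x\\ \partial_x&0\end{pmatrix}.
\]

\begin{theorem}
An injective bounded operator $\mathcal T$ on $C(I)^2$ satisfying $\mathcal D\mathcal T=\mathcal T\mathcal D_0$ on $C^1(I)^2$ exists if and only if $U$ is a finite measure. In that case one may take the invertible operator $\operatorname{diag}(\mathbf T_1,\mathbf T_2)$.
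\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{comm}, as in \cite{KT}. Conversely, the substitution $y_1=\Psi_1$, $y_2=-i\Psi_2$, $\lambda=iE$ turns the system into \eqref{sys}. In these variables $\mathcal T$ takes the columns of $Y^0(\cdot,0;\lambda)$ to the columns of a fundamental matrix $\Phi(x;\lambda)$ of \eqref{sys}. The entries of $\Phi(x)$ are measures on $I$, bounded uniformly in $x$. The function $\det\Phi(0;\lambda)$ is entire of exponential type, has no zeros, and is bounded on the imaginary axis. So it equals $ce^{b\lambda}$ with $c\ne0$ and $b$ real.

It follows that the entries of $Y(x,0)=\Phi(x)\Phi(0)^{-1}$ are uniformly bounded measures. They are supported in $I$ by Lemma \ref{local} and (F1). By \eqref{spps}, $\varphi_k(x)$ is the $k$-th moment of $(C+S)(x,0)$. Thus condition (iv) of Theorem \ref{main} holds, and $\sigma$ is BV.
\end{proof}

\section{Conclusions}\label{S6}

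Bounded variation of $f$ is the exact condition under which a Schr\"odinger operator, its Darboux transformation and the associated Dirac operator admit transmutations in the uniform norm. The commutation relations of \cite{KT} and a closed formula relating the two kernels hold in this whole class, and the kernels are functions exactly for absolutely continuous $f$. The proof of necessity is qualitative: it gives no estimate for the variation of $f$ in terms of the norm of the transmutation.

\end{document}
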